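\documentclass[10pt,oneside]{amsart}
\usepackage{mathpazo}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{claim*}{Claim}

\newcommand{\WW}{\mathcal{W}_{0}}
\newcommand{\ACC}{\mathbf{ACC}_{\mathrm{w}*}}
\newcommand{\LIM}{\mathbf{LIM}_{\mathrm{w}*}}
\newcommand{\cutd}{\delta_{\square}}
\newcommand{\cutn}[1]{\left\Vert #1\right\Vert_{\square}}
\newcommand{\env}[1]{\left\langle #1\right\rangle}
\newcommand{\seq}{\Gamma_{1},\Gamma_{2},\Gamma_{3},\ldots}

\begin{document}

\title{Cut distance limits of graphons as generic weak* limits}
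\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dole\v{z}al, Greb\'{\i}k, Hladk\'{y}, Rocha and Rozho\v{n} proved that a
sequence of graphons is Cauchy in the cut distance exactly when the weak*
limit points and the weak* accumulation points of its versions form the same
set, and that the sequence then converges to the most structured member of
this set. We give a short proof of their theorem. The limit is not
constructed: we show that a generic point of the set, in the sense of Baire
category, is already a limit. The proof uses no regularity lemma, martingale
or convexity argument, and it does not assume the Lov\'{a}sz--Szegedy
compactness theorem. That theorem follows in a stronger form: for every
sequence of graphons, a generic weak* accumulation point of its versions is a
cut distance accumulation point.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

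Graphons are the limit objects for dense graphs, introduced
in~\cite{LS06,BCLSV08}. Let $\Omega=[0,1]$, with the Lebesgue measure
$\nu$.\footnote{Every atomless standard probability space is isomorphic to
this one. The same reduction is made in~\cite[Remark~2.1]{DGHRR}. All sets
below are measurable.} A \emph{graphon} is a symmetric measurable function
$W:\Omega^{2}\to[0,1]$, considered up to null sets, and $\WW$ denotes the set
of graphons. A \emph{version} of $W$ is a graphon
$W^{\varphi}(x,y)=W(\varphi(x),\varphi(y))$, where $\varphi$ is a measure
preserving bijection of $\Omega$. The \emph{cut norm} and the \emph{cut
distance} are
\[
\cutn{Y}=\sup_{S,T\subseteq\Omega}\left|\int_{S\times T}Y\right|
\qquad\text{and}\qquad
\cutd(U,W)=\inf_{\varphi}\cutn{U-W^{\varphi}}\;.
\]
Much of the theory rests on the following theorem of Lov\'{a}sz and
Szegedy~\cite{LS06,LS07}.

\begin{thm}\label{thm:compact}
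Every sequence of graphons has a subsequence that converges to a graphon in
the cut distance.
\end{thm}

It has been proved with regularity lemmas~\cite{LS07,RS}, with
ultraproducts~\cite{ES} and with exchangeable arrays~\cite{Austin,DJ}.
Dole\v{z}al and Hladk\'{y}~\cite{DH} found a proof based on the weak*
topology, which Dole\v{z}al, Greb\'{\i}k, Hladk\'{y}, Rocha and
Rozho\v{n}~\cite{DGHRR} developed into a characterization of cut distance
convergence. This characterization is our subject.

\subsection{Overview of the results}

We give $\WW$ the weak* topology of
$L^{\infty}(\Omega^{2})=L^{1}(\Omega^{2})^{*}$. For graphons $\seq$, consider
all sequences $\Gamma_{1}',\Gamma_{2}',\Gamma_{3}',\ldots$ in which
$\Gamma_{n}'$ is a version of $\Gamma_{n}$. Their weak* limits form the set
$\LIM(\seq)$, and their weak* accumulation points form the set $\ACC(\seq)$.
The \emph{envelope} of a graphon $W$ is $\env{W}=\LIM(W,W,W,\ldots)$, and the
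\emph{structuredness order} is the quasiorder in which $U\preceq W$ means
$\env{U}\subseteq\env{W}$.

The main theorem of~\cite{DGHRR}, stated below as Theorem~\ref{thm:main},
says that a sequence is Cauchy in the cut distance if and only if
$\LIM=\ACC$, and identifies its limit as a $\preceq$-maximal element of this
set. We give a new proof of the whole statement.

The proof has two steps, both in Section~\ref{sec:continuity}. First, by the
Baire category theorem, every nonempty weak* closed set $K\subseteq\WW$ has a
point $W$ whose small weak* neighborhoods in $K$ are also small in the cut
norm. Second, if $K=\ACC(\seq)$, then versions that converge weak* to such a
point converge to it in the cut norm. The reason is that an arbitrary test
set $S\times T$ can be turned into a bounded number of rectangles by a
rearrangement which hardly moves any graphon in the weak* topology. Since $W$
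depends only on $K$, these two steps give both the existence of the limit and
its identification (Section~\ref{sec:proof}). In Section~\ref{sec:hyper} we
deduce Theorem~\ref{thm:compact} and the description of the cut distance
topology by envelopes.

\section{Preliminaries}\label{sec:prelim}

\subsection{Standard tools}

We use the Banach--Alaoglu theorem, by which $\WW$ is weak* compact, the
Baire category theorem for compact metric spaces, and the separability of
$L^{1}(\Omega^{2})$. We also use the following form of the isomorphism
theorem for measures (apply~\cite[Theorem~17.41]{Kechris} to each part).

\begin{fact}\label{fact:iso}
Let $A_{1},\ldots,A_{m}$ and $B_{1},\ldots,B_{m}$ be two partitions of
$\Omega$ with $\nu(A_{i})=\nu(B_{i})$ for all $i$. Then some measure
preserving bijection of $\Omega$ maps each $A_{i}$ onto $B_{i}$, up to null
sets.
\end{fact}

By a change of variables, each map $U\mapsto U^{\varphi}$ preserves the cut
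norm and is weak* continuous. We call a subset of $\WW$ \emph{invariant} if
it contains all versions of its elements.

\subsection{A metric for the weak* topology}

Restricting the test sets in the cut norm to intervals gives a metric on
$\WW$,\footnote{The same kind of metric is used for limits of
permutations~\cite{HKMRS}.}
\[
d(U,V):=\sup_{I,J\text{ intervals}}\left|\int_{I\times J}(U-V)\right|
\le\cutn{U-V}\;.
\]
Given $k\in\mathbb{N}$, divide $\Omega$ into intervals $P_{1},\ldots,P_{k}$
of length $1/k$, which we call \emph{cells}. An interval is a union of cells
and of at most two pieces of cells. Hence a rectangle $I\times J$ is a union
of squares $P_{i}\times P_{j}$ and of a set of measure at most $4/k$. As
$|U-V|\le1$, we get
\begin{equation}\label{eq:grid}
d(U,V)\le\frac{4}{k}+\sum_{i,j=1}^{k}
\left|\int_{P_{i}\times P_{j}}(U-V)\right|\;.
\end{equation}
This shows that the identity map from $\WW$ with the weak* topology to
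$(\WW,d)$ is continuous. Its domain is compact, so it is a homeomorphism.
Thus $d$ metrizes the weak* topology on $\WW$.

\section{Weak* limits of versions}\label{sec:weak}

\subsection{Basic properties of $\LIM$ and $\ACC$}

Write $\rho_{\Gamma}(U):=\inf_{\varphi}d(U,\Gamma^{\varphi})$ for the
distance from $U$ to the set of versions of $\Gamma$. Since
$d(U,\Gamma^{\varphi})\le d(U,V)+d(V,W^{\psi})+
\cutn{W^{\psi}-\Gamma^{\varphi}}$, taking infima over $\varphi$ and then over
$\psi$ gives, by symmetry,
\begin{equation}\label{eq:lip}
|\rho_{\Gamma}(U)-\rho_{W}(V)|\le d(U,V)+\cutd(\Gamma,W)\;.
\end{equation}
Choosing for each $n$ a version of $\Gamma_{n}$ that attains
$\rho_{\Gamma_{n}}(U)$ up to $1/n$, we see that
\begin{equation}\label{eq:zero}
\begin{split}
\LIM(\seq)&=\{U\in\WW:\limsup\nolimits_{n}\rho_{\Gamma_{n}}(U)=0\}\;,\\
\ACC(\seq)&=\{U\in\WW:\liminf\nolimits_{n}\rho_{\Gamma_{n}}(U)=0\}\;.
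\end{split}
\end{equation}

\begin{lem}\label{lem:basic}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item\label{it:closed} The set $\ACC(\seq)$ is nonempty, weak* closed and
invariant.
\item\label{it:env} We have $\env{W}=\ACC(W,W,W,\ldots)=\{U:\rho_{W}(U)=0\}$,
and $U\preceq W$ for each $U\in\env{W}$.
\end{enumerate}
\end{lem}

\begin{proof}
The set in~\ref{it:closed} is nonempty by weak* compactness, closed as the
zero set of the $1$-Lipschitz function $\liminf_{n}\rho_{\Gamma_{n}}$, and
invariant by the continuity of the maps $U\mapsto U^{\varphi}$. The
equalities in~\ref{it:env} are~\eqref{eq:zero} for a constant sequence. If
$U\in\env{W}$, then by~\ref{it:closed} the set $\env{W}$ contains the closure
of the set of versions of $U$, which is $\env{U}$.
\end{proof}

\subsection{Main results}

The first statement is~\cite[Theorem~3.5]{DGHRR}.

\begin{thm}\label{thm:main}
For graphons $\seq$, the following two conditions are equivalent.
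\begin{enumerate}[label=(\alph*)]
\item\label{it:cauchy} The sequence is Cauchy in the cut distance.
\item\label{it:equal} $\LIM(\seq)=\ACC(\seq)$.
\end{enumerate}
When they hold, $\LIM(\seq)$ has a $\preceq$-greatest element, and
$\cutd(\Gamma_{n},W)\to0$ for every $\preceq$-maximal element $W$ of
$\LIM(\seq)$.
\end{thm}

The same argument says something about arbitrary sequences.

\begin{thm}\label{thm:generic}
For all graphons $\seq$, there is a weak* dense $G_{\delta}$ subset of
$\ACC(\seq)$ all of whose elements are accumulation points of $\seq$ in the
cut distance.
\end{thm}

\subsection{Earlier proofs and the present one}

The proof of Theorem~\ref{thm:main} in~\cite{DGHRR} first builds a greatest
element of $\LIM$, using a probabilistic averaging lemma from~\cite{DH},
common refinements of step graphons and the martingale convergence theorem.
It then shows that this element is a cut norm limit, using a formula for
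weak* limits of rearranged graphons, a comparison of value distributions and
strict convexity. The implication
\ref{it:cauchy}$\Rightarrow$\ref{it:equal} is derived from the converse and a
transfinite induction.

The shortest alternative we know follows the treatment of multiway cuts
in~\cite{BCLSV12} and~\cite[Section~12.3]{Lovasz}; see~\cite[Section~7]{DGHRR}
for the translation. It takes Theorem~\ref{thm:compact} as an input, and uses
an $L^{2}$ argument to show that any two cut distance accumulation points are
at distance zero. In the economical proof of Regts and Schrijver~\cite{RS},
Theorem~\ref{thm:compact} in turn needs a weak regularity lemma, a total
boundedness argument and a completeness argument. Here
Lemma~\ref{lem:baire} and Proposition~\ref{prop:key} replace all four of
these steps.

Both of our ingredients have precedents. Lemma~\ref{lem:baire} is a case of a
classical principle that goes back to Baire, and is familiar for weak
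topologies from the work of Namioka~\cite{Namioka67,Namioka74}. It is used in
topological dynamics to find points of equicontinuity, see for
example~\cite{GM}. Moving test sets into intervals is the basic operation
of~\cite{DH}. It also appears in~\cite{RS}, and it is carried out inside the
parts of a partition in~\cite[Lemma~4.8]{DGHRR}. Our contribution is to
combine the two, so that no maximization or iteration is needed.

\section{Continuity points}\label{sec:continuity}

\begin{defn}
Let $K\subseteq\WW$. A graphon $W\in K$ is a \emph{continuity point of $K$}
if for every $\varepsilon>0$ there is $\eta>0$ such that each $V\in K$ with
$d(V,W)\le\eta$ satisfies $\cutn{V-W}\le\varepsilon$.
\end{defn}

\begin{lem}\label{lem:baire}
Every nonempty weak* closed set $K\subseteq\WW$ has a continuity point. In
fact, its continuity points include a dense $G_{\delta}$ subset of $(K,d)$.
\end{lem}

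\begin{proof}
Take a countable set $\mathcal{R}\subseteq\WW$ that is dense in the $L^{1}$
norm, and hence in the cut norm. For $R\in\mathcal{R}$ and $m\in\mathbb{N}$,
the set
\[
B_{R,m}:=\{V\in K:\cutn{V-R}\le1/m\}
\]
is weak* closed, since it is cut out of $K$ by the closed conditions
$|\int_{S\times T}(V-R)|\le1/m$. So its boundary in the compact metric space
$(K,d)$ is closed and nowhere dense. By the Baire category theorem, the
points of $K$ that avoid all these countably many boundaries form a dense
$G_{\delta}$ set.

Let $W$ be such a point and let $\varepsilon>0$. Choose $m\ge2/\varepsilon$,
and then $R\in\mathcal{R}$ with $W\in B_{R,m}$. As $W$ is not on the
boundary of $B_{R,m}$, this set is a neighborhood of $W$ in $(K,d)$. Its
diameter in the cut norm is at most $\varepsilon$.
\end{proof}

The next proposition transfers the continuity property from the elements of
$K$ to graphons whose versions all lie near $K$.

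\begin{prop}\label{prop:key}
Let $K\subseteq\WW$ be invariant, and let $W$ be a continuity point of $K$.
Suppose that $\seq$ converges to $W$ in the weak* topology and that
$\ACC(\seq)\subseteq K$. Then $\cutn{\Gamma_{n}-W}\to0$.
\end{prop}

\begin{proof}
Given $\varepsilon>0$, choose an integer $k\ge1/\varepsilon$ so large that
\begin{equation}\label{eq:cont}
\cutn{V-W}\le\varepsilon\qquad
\text{for all $V\in K$ with $d(V,W)\le6/k$.}
\end{equation}
For all large $n$ we have $d(\Gamma_{n},W)\le1/k$, and every version of
$\Gamma_{n}$ is within $d$-distance $k^{-3}$ of an element of $K$. Indeed, if
the latter failed for infinitely many $n$, then by compactness the offending
versions would have an accumulation point outside $K$. Fix such a large $n$,
and arbitrary sets $S,T\subseteq\Omega$.

We now sort each cell $P_{i}$. Divide it into four consecutive intervals
whose lengths are, in this order, the measures of
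\[
P_{i}\cap(S\setminus T)\;,\qquad P_{i}\cap S\cap T\;,\qquad
P_{i}\cap(T\setminus S)\;,\qquad P_{i}\setminus(S\cup T)\;.
\]
By Fact~\ref{fact:iso}, some measure preserving bijection $\varphi$ maps
these $4k$ intervals onto the corresponding sets, up to null sets. Then,
again up to null sets, $S':=\varphi^{-1}(S)$ and $T':=\varphi^{-1}(T)$ meet
each cell in an interval, and $\varphi$ maps each cell onto itself. In
particular, $\varphi$ does not change integrals over the squares
$P_{i}\times P_{j}$, so~\eqref{eq:grid} gives
\[
d(U^{\varphi},U)\le4/k\qquad\text{for every graphon $U$.}
\]

Choose $V\in K$ with $d(V,\Gamma_{n}^{\varphi})\le k^{-3}$. Then
\[
d(V,W)\le d(V,\Gamma_{n}^{\varphi})+d(\Gamma_{n}^{\varphi},\Gamma_{n})
+d(\Gamma_{n},W)\le6/k\;.
\]
We also have $W^{\varphi}\in K$ and $d(W^{\varphi},W)\le4/k$.
Applying~\eqref{eq:cont} to $V$ and to $W^{\varphi}$ yields
$\cutn{V-W^{\varphi}}\le2\varepsilon$. Since $S'\times T'$ consists of at
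most $k^{2}$ disjoint rectangles,
\[
\left|\int_{S\times T}(\Gamma_{n}-W)\right|
=\left|\int_{S'\times T'}(\Gamma_{n}^{\varphi}-W^{\varphi})\right|
\le k^{2}\,d(\Gamma_{n}^{\varphi},V)+\cutn{V-W^{\varphi}}
\le\frac{1}{k}+2\varepsilon\le3\varepsilon\;.
\]
The sets $S$ and $T$ were chosen after $n$, so
$\cutn{\Gamma_{n}-W}\le3\varepsilon$ for all large $n$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Assume~\ref{it:cauchy}. By~\eqref{eq:lip}, for each graphon $U$ the real
sequence $\rho_{\Gamma_{n}}(U)$ is Cauchy, and so it converges.
Now~\eqref{eq:zero} gives~\ref{it:equal}.

Assume~\ref{it:equal}, and write $K:=\LIM(\seq)=\ACC(\seq)$. This set is
nonempty, closed and invariant by Lemma~\ref{lem:basic}\ref{it:closed}. By
Lemma~\ref{lem:baire}, it has a continuity point $W_{0}$.

\begin{claim*}
Every sequence of graphons with $\LIM=\ACC=K$ converges to $W_{0}$ in the cut
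distance.
\end{claim*}

\begin{proof}
As $W_{0}\in\LIM$, we can replace the terms by versions that converge weak*
to $W_{0}$. This does not change $\ACC$, so Proposition~\ref{prop:key}
applies.
\end{proof}

In particular $\cutd(\Gamma_{n},W_{0})\to0$, which proves~\ref{it:cauchy}.

It remains to prove the last sentence of the theorem. By~\eqref{eq:lip} we
have $\rho_{\Gamma_{n}}\to\rho_{W_{0}}$ pointwise. Hence~\eqref{eq:zero} and
Lemma~\ref{lem:basic}\ref{it:env} show that $K=\env{W_{0}}$ and that $W_{0}$
is a $\preceq$-greatest element of $K$. Let $W$ be any $\preceq$-maximal
element of $K$. Since $W\preceq W_{0}$, maximality forces
$\env{W}=\env{W_{0}}=K$. So the Claim applies to the constant sequence
$W,W,W,\ldots$, and gives $\cutd(W,W_{0})=0$. Therefore
$\cutd(\Gamma_{n},W)\to0$.\qed

\section{Compactness and the hyperspace $K(\WW)$}\label{sec:hyper}

\begin{proof}[Proof of Theorems~\ref{thm:generic} and~\ref{thm:compact}]
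Let $K:=\ACC(\seq)$, and let $W$ be any continuity point of $K$. Versions of
some subsequence of $\seq$ converge weak* to $W$, and the set $\ACC$ of this
subsequence is contained in $K$. By Proposition~\ref{prop:key}, these
versions converge to $W$ in the cut norm. Lemma~\ref{lem:baire} supplies a
dense $G_{\delta}$ set of such points $W$, and in particular at least one.
\end{proof}

We also recover~\cite[Theorem~3.3 and Corollary~6.2]{DGHRR}. Let
$\widetilde{\mathcal{W}}_{0}$ be obtained from $\WW$ by identifying graphons
at cut distance zero. Let $K(\WW)$ be the space of nonempty weak* compact
subsets of $\WW$ with the Vietoris topology, that is, the topology of the
Hausdorff metric derived from $d$.

\begin{cor}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Every sequence of graphons has a subsequence for which $\LIM=\ACC$.
\item The map $W\mapsto\env{W}$ is a homeomorphism of
$(\widetilde{\mathcal{W}}_{0},\cutd)$ onto a closed subset of $K(\WW)$.
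\end{enumerate}
\end{cor}

\begin{proof}
For (a), apply Theorem~\ref{thm:main} to a subsequence given by
Theorem~\ref{thm:compact}. For (b), note that $\rho_{W}$ is the distance
function of the set $\env{W}$. So the Hausdorff distance between $\env{U}$
and $\env{W}$ is $\sup_{V}|\rho_{U}(V)-\rho_{W}(V)|$, which is at most
$\cutd(U,W)$ by~\eqref{eq:lip}. Thus the map is well defined and continuous.
If $\env{U}=\env{W}$, then $W$ is maximal in $\LIM(U,U,U,\ldots)$, and
Theorem~\ref{thm:main} gives $\cutd(U,W)=0$. The map is therefore a
continuous injection of a compact space into a metric space.
\end{proof}

\section{Conclusion}

In~\cite{DH,DGHRR}, the cut distance limit is singled out among the weak*
limits by an extremal property. For a general sequence an extremal element of
$\ACC$ need not exist (see Noel's example in~\cite[Section~7.4]{DH}), and so
those papers first pass to a carefully chosen subsequence. Continuity points
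always exist, which is why Theorem~\ref{thm:generic} needs no such
preparation. When $\LIM=\ACC$, their maximality is a consequence of
convergence. The price of the shorter argument is that it is not
quantitative: unlike the weak regularity lemma, it gives no bound on the
number $k$ of cells in terms of $\varepsilon$.

\end{document}
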